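# A short proof of Korotyaev's high-energy asymptotics for matrix periodic Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korotyaev determined the high-energy asymptotics of the periodic eigenvalues, resonances and gaps of a Dirac operator with a periodic matrix potential, and showed that the resonances are eventually real. We give a short, self-contained proof. It uses only the first-order expansion of the monodromy matrix. The main observation is that the $N$ quasimomenta with positive imaginary part stay apart up to the real axis. Reality of the resonances is then immediate, and the gaps are described by Schwarz reflection.

## 1. The theorem

Let $v$ be a 1-periodic, absolutely continuous, complex $N\times N$ matrix function with $v^\top=v$. On $L^2(\mathbb R)^{2N}$ consider
$$
K=-iJ\frac d{dt}+V,\qquad J=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad V=\begin{pmatrix}0&v\\v^*&0\end{pmatrix}.
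$$
Replacing $v$ by $UvU^\top$ with a constant unitary $U$, we may assume
$$
\int_0^1vv^*\,dt=\Lambda=\operatorname{diag}(\nu_1,\dots,\nu_N),\qquad \nu_1\le\dots\le\nu_N .
$$
Since $v^*v=\overline{vv^*}$, this gives $\int_0^1V^2dt=\Lambda\oplus\Lambda$.

Let $\psi'=iJ(z-V)\psi$, $\psi(0)=I$, and let $M(z)=\psi(1)$ be the monodromy matrix. The *periodic* and *antiperiodic eigenvalues* are the zeros of $\det(M\mp I)$. Zeros are always counted with multiplicity.

With $S=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$, the matrix $SJ(z-V)$ is symmetric, so $M^\top SM=S$. The eigenvalues of $M$, called *multipliers*, therefore form $N$ pairs $\tau_j^{\pm1}$. The *Lyapunov functions* are $\Delta_j=(\tau_j+\tau_j^{-1})/2$. Their power sums $\frac12\operatorname{Tr}\big((M+M^{-1})/2\big)^m$ are entire, and hence so are the coefficients of
$$
\Phi(\lambda,z)=\prod_{j=1}^N(\lambda-\Delta_j(z)).
$$

A *factor* is a monic polynomial $P(\lambda,z)$ in $\lambda$, with entire coefficients, that divides $\Phi$ for every $z$. Examples are $\Phi$ itself and the polynomials $\Phi_s$ of [1], which correspond to the components of the Riemann surface of the Lyapunov function. The zeros of the discriminant $\rho_P(z)$ of $P$ are the *resonances* of $P$.

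As in [1], the branches are numbered by their behaviour at infinity. Lemma 2 below gives a numbering for which
$$
\Delta_j(z)=\cos\Big(z-\frac{\nu_j+o(1)}{2z}\Big)\qquad(\operatorname{Im}z>0,\ |z|\to\infty),
$$
and for which the roots of $P$ are the $\Delta_j$ with $j$ in a fixed set $\omega$. Thus $\rho_P=\prod_{j<l;\ j,l\in\omega}(\Delta_j-\Delta_l)^2$. On the real axis, $\Delta_j$ means the boundary value from above.

For an integer $n\ne0$ put $I_n=[\pi n-\frac\pi2,\pi n+\frac\pi2]$ and
$$
\varepsilon=\frac1{2\pi n},\qquad c_{jl}=\pi n+\frac{\nu_j+\nu_l}{4\pi n},\qquad b=-i\int_0^1v'(t)e^{-2\pi int}dt,\qquad \Gamma=\begin{pmatrix}\Lambda&b\\b^*&\Lambda\end{pmatrix}.
$$
The matrix $b$ is symmetric, and its operator norm $|b|$ tends to $0$ as $|n|\to\infty$. In the notation of [1], $\Gamma=\mathscr V-iJ_1\widehat{V'_n}$ and $|b|=|\widehat{V'_n}|$.

**Theorem.** *The following hold for all large $|n|$.*

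**(A)** *The interval $I_n$ contains exactly $2N$ periodic or antiperiodic eigenvalues. They are periodic for even $n$ and antiperiodic for odd $n$. They have the form*
$$
\pi n+\frac{\zeta_m}{2\pi n}+O(n^{-2}),\qquad m=1,\dots,2N,
$$
*where the $\zeta_m$ are the eigenvalues of $\Gamma$.*

**(B)** *Let $P$ be a factor for which the $\nu_j$, $j\in\omega$, are distinct. There are real numbers $z_{jl}^{n-}\le z_{jl}^{n+}$, symmetric in $j,l\in\omega$, such that*
$$
z_{jl}^{n\pm}=c_{jl}+O\Big(\frac{|b|}{|n|}+\frac1{n^2}\Big). \tag{1}
$$
*These numbers and the intervals $g_{jl}=(z_{jl}^{n-},z_{jl}^{n+})$ have the following properties.*

1. *Outside a disc, the zeros of $\rho_P$ are exactly the $z_{jl}^{n\pm}$ with $j<l$. In particular they are real.*
2. *For fixed $j$, the intervals $[z_{jl}^{n-},z_{jl}^{n+}]$ are disjoint and are ordered like the points $c_{jl}$.*
3. *We have $(-1)^n\Delta_j>1$ on $g_{jj}$, with equality at $z_{jj}^{n\pm}$. For $l\ne j$ we have $\Delta_l=\overline{\Delta_j}\notin\mathbb R$ on $g_{jl}$.*
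4. *On $I_n\setminus\bigcup_{l\ne j}g_{jl}$ the function $\Delta_j$ is real. It is analytic there, except at the endpoints of the nonempty $g_{jl}$ with $l\neq j$. These endpoints are simple (square-root) branch points of $\Delta_j$ and $\Delta_l$. In particular, if $z_{jl}^{n-}=z_{jl}^{n+}$, both functions are analytic at that point.*

**(C)** *If $\nu_1<\dots<\nu_N$, then for all $j,l$, including $j=l$,*
$$
z_{jl}^{n\pm}=\pi n+\frac{\nu_j+\nu_l}{4\pi n}\pm\frac{|b_{jl}|}{2\pi|n|}+O\Big(\frac{|b|^2}{|n|}+\frac1{n^2}\Big). \tag{2}
$$

This contains the main theorem of [1], Theorem 1.2. Part (iii) of that theorem is printed as $\pi n+(\nu_j+\nu_l\pm|b_{jl}|)/(2\pi n)+O(|b_{jl}|+1/n)$, where the remainder absorbs the correction term. Formula (2) implies the printed formula, and it is the sharper one reached in the proof in [1].

## 2. Previous work and what is new

The theorem is due to Korotyaev [1]. It followed results for matrix Schrödinger operators by Badanin, Brüning and Korotyaev [3] and by Chelkak and Korotyaev [4]. An analogue for the $3\times3$ Manakov operator is in [5]. I know of no proof of the theorem other than the one in [1].

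That proof has four main ingredients:

- an expansion of $M+M^{-1}$ through order $z^{-2}$ [1, Lemma 3.2];
- a count and localisation of the resonances, imported from [2];
- a case analysis for reality, based on a monotonicity theorem also imported from [2];
- two Schur-complement computations, one for $j=l$ and one for $j\ne l$.

The proof below needs none of these. We restrict $M$ to its expanding subspace, where the coupling between the two halves of $\mathbb C^{2N}$ is negligible even near the points $\pi n$. This separates the quasimomenta $k_j$, and a trigonometric identity then excludes non-real resonances. All endpoints, for $j=l$ and $j\ne l$ alike, solve the single equation $k_j+k_l=2\pi n$. Two rows of an eigenvector equation locate them.

The statement also improves slightly. We assume $v'\in L^1$ rather than $v'\in L^2$. Properties 2–4 need only the $\nu_j$ of the given factor to be distinct, whereas [1] requires all of them to be distinct.

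Several ingredients are known. The substitution in Lemma 1 is a form of the one in [1, Lemma 3.1], and the deduction of (A) is essentially Korotyaev's. Sorting multipliers by the sign of an indefinite form is Krein's idea [6, 7]. The matrix $W$ in Lemma 2 is a version of the Weyl–Titchmarsh matrix; see [8]. Quasimomenta in the upper half-plane go back to Marchenko and Ostrovskii [9], and their average is used for trace formulas in [1, 2, 4]. No result from these works is assumed in the proof of the theorem.

## 3. The monodromy matrix and part (A)

Write vectors in $\mathbb C^{2N}$ as $\xi=(\xi^+,\xi^-)$ with $\xi^\pm\in\mathbb C^N$. Since $V=V^*$, every solution of $y'=iJ(z-V)y$ satisfies
$$
\frac d{dt}\big(|y^+|^2-|y^-|^2\big)=-2\operatorname{Im}z\,|y|^2. \tag{3}
$$
In particular, multipliers of modulus one occur only for real $z$.

**Lemma 1.** *Let $G=I+V(0)/(2z)$ and $T=G^{-1}MG$. As $|z|\to\infty$,*
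$$
T=e^{izJ}\Big(I-\frac{i}{2z}J(\Lambda\oplus\Lambda)\Big)+o\Big(\frac{e^{|\operatorname{Im}z|}}{|z|}\Big). \tag{4}
$$
*For $z=\pi n+\varepsilon\mu$, uniformly for bounded complex $\mu$,*
$$
(-1)^nT=I+i\varepsilon J(\mu-\Gamma)+O(\varepsilon^2). \tag{5}
$$

*Proof.* Put $\varphi(t)=(2z+V(t))^{-1}\psi(t)(2z+V(0))$, so that $\varphi(0)=I$ and $\varphi(1)=T$. Using $VJ=-JV$ we find
$$
\varphi'=izJ\varphi-(2z+V)^{-1}(iJV^2+V')\varphi .
$$
The coefficient in the last term is $O(1/|z|)$ in $L^1(0,1)$. One step of Duhamel's formula, with Gronwall's inequality for the remainder, gives
$$
T=e^{izJ}\Big(I-\frac i{2z}J(\Lambda\oplus\Lambda)\Big)-\frac1{2z}\int_0^1e^{iz(1-2t)J}V'(t)\,dt+O\Big(\frac{e^{|\operatorname{Im}z|}}{|z|^2}\Big).
$$
The integral is $o(e^{|\operatorname{Im}z|})$: integrate by parts if $V'$ is smooth, and approximate $V'$ in $L^1$ in general. This proves (4). Substituting $z=\pi n+\varepsilon\mu$ gives (5). ∎

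*Proof of (A).* Suppose that $\pm1$ is a multiplier at $z=\pi n+\varepsilon\mu\in I_n$. By (4), $e^{iz}=\pm1+O(\varepsilon)$. So the sign is $(-1)^n$ and $\mu$ is bounded.

On a large fixed disc in the $\mu$-plane, (5) turns the eigenvalue equation into
$$
\det(\mu-\Gamma+E(\mu))=0,
$$
where $E$ is holomorphic and $|E|<C|\varepsilon|$. Since $\Gamma$ is Hermitian, $\mu-\Gamma+rE(\mu)$ is invertible for $0\le r\le1$ when $\mu$ lies outside the discs $|\mu-\zeta_m|<C|\varepsilon|$. By the argument principle, each component of the union of these discs contains as many zeros for $r=1$ as for $r=0$. The components have diameter $O(\varepsilon)$, and the zeros are real by (3). ∎

## 4. Quasimomenta in the upper half-plane

Let $\Omega=\{\operatorname{Im}z>0,\ |z|>R\}$ with $R$ large. The point of the next lemma is that it holds uniformly in all of $\Omega$, however close $z$ is to $\pi\mathbb Z$.

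**Lemma 2.** *For $z\in\Omega$ the multipliers are $e^{\pm ik_1},\dots,e^{\pm ik_N}$, where*
$$
\operatorname{Im}k_j>0,\qquad k_j=z-\frac{\nu_j+o(1)}{2z}\quad(|z|\to\infty). \tag{6}
$$
*Every unit eigenvector $\xi$ of $T$ with eigenvalue $e^{-ik_j}$ satisfies*
$$
|\xi^+|\le|\xi^-|+O(1/|z|). \tag{7}
$$
*Given a factor $P$, the numbering can be chosen so that its roots are $\Delta_j=\cos k_j$, $j\in\omega$, with $\omega$ independent of $z$.*

*Proof.* No multiplier has modulus one, so exactly $N$ of them lie outside the unit circle. Let $X$ be the sum of the corresponding generalised eigenspaces of $M$. A solution with $y(0)\in X$ tends to $0$ as $t\to-\infty$. Hence $|y^+(0)|\le|y^-(0)|$ by (3).

It follows that (7) holds for every unit vector of the $T$-invariant space $G^{-1}X$. This $N$-dimensional space is therefore a graph $\xi^+=W\xi^-$ with $|W|\le2$. Let $T_{21},T_{22}$ be the lower blocks of $T$. By (4), $T$ acts on the coordinate $\xi^-$ of the graph as
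$$
T_{21}W+T_{22}=e^{-iz}\Big(I+\frac i{2z}\big(\Lambda+o(1)\big)\Big).
$$
The eigenvalues of $\Lambda+o(1)$ are $\nu_j+o(1)$. Taking logarithms gives (6).

The roots of $P$ are some of the $\cos k_j$. The corresponding numbers $2z(z-k_j)$ vary continuously as an unordered tuple, and they stay close to the finite set $\{\nu_1,\dots,\nu_N\}$. Since $\Omega$ is connected, the number of them near each point of this set is constant. ∎

## 5. Proof of properties 1–4

Fix $P$ as in (B). In this section all indices belong to $\omega$.

### Reality of the resonances

We have
$$
\Delta_j-\Delta_l=-2\sin\frac{k_j+k_l}2\,\sin\frac{k_j-k_l}2 . \tag{8}
$$
Let $j\ne l$ and $z\in\Omega$. By (6), $k_j+k_l$ is not real, and $k_j-k_l$ is small and nonzero. So neither sine vanishes, and **$\rho_P$ has no zeros in $\Omega$.**

The $\Delta_j$ are thus simple roots of $P$, so $\Delta_j$ and $k_j$ are holomorphic in $\Omega$. They extend continuously to real $x$ with $|x|>R$. Indeed, the set of limit values of $k_j$ at $x$ is bounded and connected. It is also discrete, because $e^{-ik}$ is a multiplier at $x$ for each limit value $k$. By continuity, (6) holds on the axis with $\operatorname{Im}k_j\ge0$.

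Next, the coefficients of $P$ are real on $\mathbb R$. To see this, take a large real $x$ with $|\sin x|\ge\frac12$. If $M\xi=\tau\xi$ with $\xi\neq0$ and $|\tau|\ne1$, then $|\xi^+|=|\xi^-|$ by (3). Since $M=e^{ixJ}+o(1)$, this forces both $\tau=e^{ix}+o(1)$ and $\tau=e^{-ix}+o(1)$, which is impossible. So the roots of $P$ are real at such $x$. Its entire coefficients are then real on an interval, and hence on $\mathbb R$.

Consequently $\rho_P(\bar z)=\overline{\rho_P(z)}$, and all zeros of $\rho_P$ with $|z|>R$ are real.

### Where the quasimomenta can be non-real

Fix $\gamma>0$ smaller than every nonzero difference between $\nu_1,\dots,\nu_N$ in absolute value, and put
$$
U_{jl}=\{z:|z-c_{jl}|<\gamma|\varepsilon|/4\}.
$$
For fixed $j$ these discs are disjoint. For $x\in I_n$, (6) shows that
$$
\operatorname{Re}(k_j+k_l)(x)\in2\pi\mathbb Z\quad\Longrightarrow\quad \operatorname{Re}(k_j+k_l)(x)=2\pi n\ \text{ and }\ x=c_{jl}+o(\varepsilon)\in U_{jl}. \tag{9}
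$$

Suppose that $k_j(x)$ is not real. Since $P$ is real, $\cos\overline{k_j}=\cos k_l$ for some $l$, possibly $l=j$. Thus $k_l\equiv\pm\overline{k_j}\pmod{2\pi}$, and the plus sign is excluded by $\operatorname{Im}k_l\ge0$. By (9),
$$
k_j(x)\notin\mathbb R\quad\Longrightarrow\quad \overline{k_j(x)}+k_l(x)=2\pi n\ \text{ and }\ x\in U_{jl}\quad\text{for some }l. \tag{10}
$$

### Reflection

Fix $j,l$, equal or not. In the upper half of $U_{jl}$ put
$$
w=\frac{k_j+k_l}2-\pi n,\qquad u=\frac{k_j-k_l}2 .
$$
Apply (10) to both $j$ and $l$, and use the disjointness of the discs. At each point of the real diameter of $U_{jl}$, either $k_j$ and $k_l$ are both real, or $\overline{k_j}+k_l=2\pi n$. In the first case $u$ and $w$ are real. In the second, $u$ is real and $w=i\operatorname{Im}k_j$.

In both cases **$u$ and $w^2$ are real**. By Schwarz reflection they extend holomorphically to $U_{jl}$.

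By (6), $w^2=(z-c_{jl})^2+o(\varepsilon^2)$ throughout $U_{jl}$. By Rouché's theorem, $w^2$ has exactly two zeros there. They are real, because $\operatorname{Im}w>0$ in the upper half-disc. We define $z_{jl}^{n-}\le z_{jl}^{n+}$ to be these zeros. Property 2 follows from the disjointness of the discs.

The function $w^2$ is positive near the ends of the diameter, so on the diameter it is negative exactly on $g_{jl}$. Together with (10), this gives
$$
\{x\in I_n:\ k_j(x)\notin\mathbb R\}=\bigcup_l g_{jl}. \tag{11}
$$
On $g_{jl}$ the second case holds, so $\Delta_l=\overline{\Delta_j}$ there.

If $j=l$, then $(-1)^n\Delta_j=\cos w$. This exceeds $1$ on $g_{jj}$ and equals $1$ at $z_{jj}^{n\pm}$.

If $j\ne l$, then $\Delta_j$ and $\Delta_l$ equal $(-1)^n(\cos w\cos u\mp\sin w\sin u)$. Here $\cos w$ and $(\sin w)/w$ are holomorphic functions of $w^2$, both $w$ and $u$ are small, and $u$ has no zeros. Hence
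$$
\Delta_j,\ \Delta_l=f\pm h\sqrt{(z-z_{jl}^{n-})(z-z_{jl}^{n+})}, \tag{12}
$$
where $f,h$ are holomorphic in $U_{jl}$ and $h$ has no zeros. In particular $\Delta_j\ne\Delta_l=\overline{\Delta_j}$ on $g_{jl}$, which completes property 3.

By (11) and property 3, $\Delta_j$ is real off $\bigcup_{l\ne j}g_{jl}$. By reflection it is analytic off the closure of this set. Together with (12), this proves property 4.

Finally, for $j<l$, the term $(\Delta_j-\Delta_l)^2$ of $\rho_P$ has no zeros in $I_n\setminus U_{jl}$, by (8) and (9). In $U_{jl}$ it equals $4h^2(z-z_{jl}^{n-})(z-z_{jl}^{n+})$. This proves property 1, including the multiplicities. ∎

## 6. Proof of the asymptotics (1) and (2)

Let $z=\pi n+\varepsilon\mu\in U_{jl}$ be real, and write $k_j(z)=\pi n+\varepsilon\kappa_j$. By (6), $\kappa_j=\mu-\nu_j+o(1)$. At $z=z_{jl}^{n\pm}$ we have $w=0$, that is,
$$
\kappa_j+\kappa_l=0. \tag{13}
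$$

Taking a limit of eigenvectors from $\Omega$, we obtain a unit vector $\xi$ that satisfies $T\xi=e^{-ik_j}\xi$ and (7). In particular $|\xi^-|\ge\frac12$. By (5), the eigenvector equation reads
$$
(\mu+\kappa_j-\Lambda)\xi^+=b\,\xi^-+O(\varepsilon),\qquad
(\mu-\kappa_j-\Lambda)\xi^-=b^*\xi^++O(\varepsilon). \tag{14}
$$
Put $\delta=|b|+|\varepsilon|$ and $\eta=|b|^2+|\varepsilon|$, so that $|b|\delta=O(\eta)$.

*Proof of (1).* The second equation in (14) shows that $\mu-\kappa_j$ is within $O(\delta)$ of the spectrum of $\Lambda$. Thus $\mu-\kappa_j=\nu_j+O(\delta)$, and likewise $\mu-\kappa_l=\nu_l+O(\delta)$. Adding these and using (13) gives (1). ∎

*Proof of (2).* Now all of $\nu_1,\dots,\nu_N$ are distinct. We have $\mu-\kappa_j=\nu_j+o(1)$ and $|\mu+\kappa_j-\nu_l|\le\gamma/2+o(1)$. So by (14), all coordinates of $\xi$ other than $\alpha=\xi_l^+$ and $\beta=\xi_j^-$ are $O(\delta)$. By (7), $|\beta|\ge\frac13$ and $|\alpha|\le|\beta|+O(\delta)$.

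Set
$$
s=\mu-\frac{\nu_j+\nu_l}2=\frac{z-c_{jl}}\varepsilon,\qquad \theta=\kappa_j+\frac{\nu_j-\nu_l}2 .
$$
The two remaining rows of (14) are
$$
\begin{pmatrix}-\theta&b_{jl}\\ \overline{b_{jl}}&\theta\end{pmatrix}\begin{pmatrix}\alpha\\\beta\end{pmatrix}=s\begin{pmatrix}\alpha\\\beta\end{pmatrix}+O(\eta). \tag{15}
$$

The second row gives $|\mu-\kappa_j-\nu_j|=|s-\theta|\le|b_{jl}|+O(\eta)$. The same bound holds with $j$ and $l$ interchanged. Adding the two and using (13), we get
$$
|s|\le|b_{jl}|+O(\eta)\qquad\text{at }z=z_{jl}^{n\pm}. \tag{16}
$$

If $z\notin g_{jl}$, then $\theta$ is real by (11). The matrix in (15) then multiplies the length of every vector by $\sqrt{\theta^2+|b_{jl}|^2}$. Hence
$$
|s|\ge|b_{jl}|-O(\eta)\qquad\text{for real }z\in U_{jl}\setminus g_{jl}. \tag{17}
$$

Both bounds apply at the endpoints, so
$$
|z_{jl}^{n\pm}-c_{jl}|=|\varepsilon|\big(|b_{jl}|+O(\eta)\big).
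$$
If $c_{jl}\in g_{jl}$, the endpoints lie on opposite sides of $c_{jl}$, and (2) follows. Otherwise (17) at $z=c_{jl}$ gives $b_{jl}=O(\eta)$. The sign in (2) is then immaterial, and (2) again follows. ∎

This completes the proof of the theorem.

## 7. Two complements

**Counting at low energy.** The labels $n$ extend to an enumeration of all the zeros. Let $P$ be as in (B), of degree $d$. On the circles $|z|=\pi(m+\frac12)$, $m\to\infty$, formulas (6) and (8) and the reality of $P$ and $\Phi$ give
$$
\rho_P=(C+o(1))\Big(\frac{\sin z}z\Big)^{d(d-1)},\qquad
\det(M\mp I)=\prod_{j=1}^N(2\mp2\Delta_j)=(1+o(1))(2\mp2\cos z)^N,
$$
with $C\ne0$. By Rouché's theorem, $\rho_P$ has $2md(d-1)$ zeros inside the circle. This is two for each pair $j<l$ and each $n$ with $0<|n|\le m$. Likewise, the numbers of periodic and antiperiodic eigenvalues inside the circle are the same as for $v=0$.

**Gaps of $K$.** By Floquet theory, $x\in\sigma(K)$ if and only if some multiplier at $x$ has modulus one.

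**Corollary.** *Let $\nu_1<\dots<\nu_N$. For large $|n|$,*
$$
I_n\setminus\sigma(K)=\bigcap_{j=1}^N g_{j,N+1-j}.
$$
*If the sums $\nu_j+\nu_{N+1-j}$ are not all equal, then $K$ has no gaps at high energy. If they are all equal, and $|b|^2+1/|n|=o(\min_j|b_{j,N+1-j}|)$ along a sequence $n\to\pm\infty$, then $K$ has infinitely many gaps in that direction.*

*Proof.* Take $P=\Phi$. By (11), a point $x\in I_n$ lies outside $\sigma(K)$ exactly when, for each $j$, it lies in some $g_{j,l(j)}$. By (1), the sum $\nu_j+\nu_{l(j)}$ is then independent of $j$. So $l(j)$ is strictly decreasing, and $l(j)=N+1-j$. This proves the first two assertions.

Under the last hypothesis, (2) places the common point $c_{j,N+1-j}$ in all the intervals $g_{j,N+1-j}$, for all large $|n|$ in the sequence. ∎

This recovers [1, Theorem 1.3], with its last hypothesis in the form used in [4, Corollary 1.3]. In [1] that hypothesis is printed with the square of a single entry in place of $|b|^2$; I make no claim about that version. The low-energy example and the trace formulas of [1] are separate results and are not treated here.

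## References

Statement numbers refer to the arXiv versions.

1. E. Korotyaev, *Spectral estimates for matrix-valued periodic Dirac operators*, Asymptot. Anal. 59 (2008); arXiv:math/0612285.
2. E. Korotyaev, *Conformal spectral theory for the monodromy matrix*, Trans. Amer. Math. Soc. 362 (2010); arXiv:math/0612284.
3. A. Badanin, J. Brüning, E. Korotyaev, *The Lyapunov function for Schrödinger operators with a periodic $2\times2$ matrix potential*, J. Funct. Anal. 234 (2006), 106–126.
4. D. Chelkak, E. Korotyaev, *Spectral estimates for Schrödinger operators with periodic matrix potentials on the real line*, Int. Math. Res. Not. 2006, Art. ID 60314; arXiv:math/0508568.
5. E. Korotyaev, *Estimates, asymptotics and trace formulas for periodic vector NLS equations, II*, arXiv:2512.17272.
6. M. G. Krein, *The basic propositions of the theory of $\lambda$-zones of stability of a canonical system of linear differential equations with periodic coefficients*, in: In Memory of A. A. Andronov, Izdat. Akad. Nauk SSSR, Moscow, 1955, 413–498.
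7. V. A. Yakubovich, V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients*, Wiley, 1975.
8. S. Clark, F. Gesztesy, *Weyl–Titchmarsh $M$-function asymptotics, local uniqueness results, trace formulas, and Borg-type theorems for Dirac operators*, Trans. Amer. Math. Soc. 354 (2002), 3475–3534.
9. V. A. Marchenko, I. V. Ostrovskii, *A characterization of the spectrum of the Hill operator*, Math. USSR Sb. 26 (1975), 493–554.
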